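# Saturated chains and the annihilator property of local cohomology in every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** An Artinian module $A$ over a Noetherian local ring has property $(*)$ if $\operatorname{Ann}(0:_A\mathfrak p)=\mathfrak p$ for all primes $\mathfrak p\supseteq\operatorname{Ann}A$. Cuong, Dung and Nhan proved that the top local cohomology module of a finitely generated module $M$ has $(*)$ exactly when the unmixed support of $M$ is catenary. We extend this theorem to every $H^i_{\mathfrak m}(M)$, with no further hypothesis. The proof rests on a moving lemma for prime ideals, which also classifies the Artinian modules with $(*)$ over quasi-excellent rings. We then characterize when $(*)$ holds in all degrees up to a given one, and determine the possible sets of degrees in which it fails.

## 1. Introduction

Throughout, $(R,\mathfrak m)$ is a Noetherian local ring with completion $(\widehat R,\widehat{\mathfrak m})$, and $M\ne0$ is a finitely generated $R$-module of dimension $d$. Put $\mathfrak a_i=\operatorname{Ann}_RH^i_{\mathfrak m}(M)$. We write $\dim\mathfrak p$ for $\dim R/\mathfrak p$, and $H^j(M_{\mathfrak p})$ for $H^j_{\mathfrak pR_{\mathfrak p}}(M_{\mathfrak p})$. The same conventions apply over $\widehat R$.

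For an Artinian $R$-module $A$, we study the property
$$\operatorname{Ann}_R(0:_A\mathfrak p)=\mathfrak p\quad\text{for all }\mathfrak p\in V(\operatorname{Ann}_RA).\tag{$*$}$$

### Previous results

Cuong, Dung and Nhan [CDN] proved that $H^d_{\mathfrak m}(M)$ satisfies $(*)$ if and only if the unmixed support $V(\mathfrak a_d)$ is catenary. They also gave equivalent conditions in terms of the completion and of systems of parameters. The strongest later results known to us are the following.

1. Nhan and An [NA1] proved that $H^i_{\mathfrak m}(M)$ satisfies $(*)$ if and only if $H^{i-\dim\mathfrak q}(M_{\mathfrak q})\neq0$ for *every* $\mathfrak q\in V(\mathfrak a_i)$. They also proved that if $(*)$ holds for all $i<d$, then $R/\operatorname{Ann}M$ is universally catenary and $R/\mathfrak p$ is unmixed for all $\mathfrak p\in\operatorname{Ass}M$.
2. In [NA2] they extended the catenarity criterion to $H=H^i_{\mathfrak m}(M)$, *assuming that $\widehat R/\operatorname{Ann}_{\widehat R}H$ is equidimensional*. In that case $(*)$ holds if and only if $R/\mathfrak a_i$ is catenary and has the same dimension as $\widehat R/\operatorname{Ann}_{\widehat R}H$.
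3. Nhan and Chau [NC1] treated the top-degree modules $H^d_I(M)$ for arbitrary ideals $I$. Zöschinger [Z] proved that all Artinian $R$-modules satisfy $(*)$ if and only if $R\to\widehat R$ has going-up.
4. Quotients of Cohen–Macaulay rings are characterized in [NC2, NQ, HN] by conditions on the local cohomology of all modules in all degrees. Chau [C] relates Cohen–Macaulay formal fibres to $\dim R/\mathfrak a_0\cdots\mathfrak a_{d-1}$.

### New results

For a prime $\mathfrak p$ of $R$, let
$$L(\mathfrak p)=\{\text{lengths of saturated chains of primes from }\mathfrak p\text{ to }\mathfrak m\}.$$
This finite set has maximum $\dim\mathfrak p$. It is a singleton if and only if $R/\mathfrak p$ is catenary.

**Theorem A.** *Let $i\geq 0$ and $H=H^i_{\mathfrak m}(M)$. For any prime $\mathfrak p$ of $R$, the following are equivalent.*

1. *$\operatorname{Ann}_R(0:_H\mathfrak q)=\mathfrak q$ for all primes $\mathfrak q\supseteq\mathfrak p$.*
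2. *$H^{i-\ell}(M_{\mathfrak p})\ne0$ for all $\ell\in L(\mathfrak p)$.*

*Consequently, $H$ satisfies $(*)$ if and only if*
$$H^{i-\ell}(M_{\mathfrak p})\neq0\quad\text{for every minimal prime }\mathfrak p\text{ of }\mathfrak a_i\text{ and every }\ell\in L(\mathfrak p).$$

Take $i=d$. The minimal primes of $\mathfrak a_d$ are the $d$-dimensional primes of $\operatorname{Supp}M$, and at such a prime $M_{\mathfrak p}$ is nonzero of finite length. The criterion becomes $L(\mathfrak p)=\{d\}$, which is the catenarity theorem of [CDN].

For general $i$, Theorem A needs no equidimensionality hypothesis, unlike [NA2]. It replaces the conditions of [NA1] at all primes by finitely many conditions at the minimal primes. The sets $L(\mathfrak p)$ are really needed, since in intermediate degrees $(*)$ does not imply catenarity (Example 6.1).

Let $\pi:\operatorname{Spec}\widehat R\to\operatorname{Spec}R$ be the contraction map, and let $\Sigma(\mathfrak p)$ be the set of minimal primes of $\mathfrak p\widehat R$. For Artinian $A$, put $Z(A)=V(\operatorname{Ann}_{\widehat R}A)$. A *system of parameters* of $A$ is a shortest sequence $\mathbf x$ in $\mathfrak m$ such that $0:_A(\mathbf x)$ has finite length.

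**Theorem B.** *For any nonzero Artinian $R$-module $A$, the following are equivalent.*

1. *$A$ satisfies $(*)$.*
2. *For each minimal prime $\mathfrak p$ of $\operatorname{Ann}_RA$, the union of the sets $V(P)$ with $P\in\Sigma(\mathfrak p)\cap Z(A)$ maps onto $V(\mathfrak p)$.*
3. *$\operatorname{Ann}_R(0:_A\mathfrak q)=\mathfrak q$ for all one-dimensional primes $\mathfrak q$ in some dense open subset of $V(\operatorname{Ann}_RA)$.*
4. *$A$ and $R/\operatorname{Ann}_RA$ have the same systems of parameters.*

*If $R$ is quasi-excellent, these are also equivalent to:*

5. *Every minimal prime of $(\operatorname{Ann}_RA)\widehat R$ of dimension at least $2$ contains $\operatorname{Ann}_{\widehat R}A$.*

Condition (4) is a routine extension of the parameter criterion of [CDN]. The substantial assertions concern (2), (3) and (5).

**Theorem C.** *Let $n\ge0$. The modules $H^0_{\mathfrak m}(M),\dots,H^n_{\mathfrak m}(M)$ all satisfy $(*)$ if and only if $R/\mathfrak a_0\cdots\mathfrak a_n$ is a (possibly zero) quotient of a Cohen–Macaulay local ring.*

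*Moreover, $H^i_{\mathfrak m}(M)$ satisfies $(*)$ for all $i<d$ if and only if $R/\operatorname{Ann}M$ is a quotient of a Cohen–Macaulay local ring.*

The last assertion strengthens the necessary conditions of [NA1] to a characterization for a single module $M$. The first gives a bottom-degree counterpart of [CDN]: for $t=\operatorname{depth}M$, the module $H^t_{\mathfrak m}(M)$ satisfies $(*)$ if and only if $R/\mathfrak a_t$ is a quotient of a Cohen–Macaulay local ring.

Finally, let $F(M)$ be the set of $i$ for which $H^i_{\mathfrak m}(M)$ fails $(*)$. Modules of finite length satisfy $(*)$, so $F(M)\subseteq\{1,\dots,d\}$.

**Theorem D.** *Let $d\geq1$. A set $F\subseteq\{1,\dots,d\}$ equals $F(M)$ for some $d$-dimensional module $M$ over some Noetherian local ring $R$ if and only if*
$$d\notin F\qquad\text{or}\qquad F\cap\{2,\dots,d-1\}\ne\emptyset .$$
*Every such set occurs with $M=R$ a domain.*

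## 2. Preliminaries

We use the following standard facts about completion freely; see [Mat].

- The map $\pi$ is surjective, and $\pi^{-1}(\mathfrak m)=\{\widehat{\mathfrak m}\}$.
- Every $Q\in\Sigma(\mathfrak q)$ lies over $\mathfrak q$, and $\operatorname{ht}(Q/\mathfrak p\widehat R)=\operatorname{ht}(\mathfrak q/\mathfrak p)$ for all primes $\mathfrak p\subseteq\mathfrak q$. The largest dimension of such a $Q$ is $\dim\mathfrak q$.
- If $\dim\mathfrak q=1$, then $\pi^{-1}(\mathfrak q)=\Sigma(\mathfrak q)$, and all its members have dimension one.
- Since $\widehat R$ is catenary, $\dim P=\operatorname{ht}(Q/P)+\dim Q$ for primes $P\subseteq Q$ of $\widehat R$.

We also use that, in a Noetherian domain, a prime of height at least two contains infinitely many height-one primes, while a nonzero element lies in only finitely many.

The first lemma is the pointwise form of [CDN, Proposition 2.2].

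**Lemma 2.1.** *Let $A$ be Artinian. Then $Z(0:_AI)=Z(A)\cap V(I\widehat R)$ for every ideal $I$ of $R$, and*
$$\operatorname{Ann}_R(0:_A\mathfrak p)=\mathfrak p\iff\mathfrak p\in\pi(Z(A)).$$
*The set $\pi(Z(A))$ is contained in $V(\operatorname{Ann}_RA)$ and contains its minimal elements.*

*Proof.* The Matlis dual $K$ of $A$ is a finitely generated $\widehat R$-module with support $Z(A)$. The dual of $0:_AI$ is $K/IK$, which proves the first formula.

For any Artinian module $B$, the ideal $\sqrt{\operatorname{Ann}_RB}$ is the intersection of the contractions of the finitely many minimal elements of $Z(B)$. Taking $B=A$ proves the last assertion. For $B=0:_A\mathfrak p$, all these contractions contain $\mathfrak p$. Their intersection is $\mathfrak p$ if and only if one of them is $\mathfrak p$, that is, if and only if $\mathfrak p\in\pi(Z(A))$. Since $\mathfrak p\subseteq\operatorname{Ann}_RB$, the equivalence follows. ∎

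**Lemma 2.2.** *Let $Z\subseteq\operatorname{Spec}\widehat R$ be closed and nonempty. Every prime $\mathfrak p\notin\pi(Z)$ is contained in a one-dimensional prime $\mathfrak q\notin\pi(Z)$.*

*Proof.* The contractions of the minimal elements of the nonempty set $Z\cap V(\mathfrak p\widehat R)$ strictly contain $\mathfrak p$. Choose $a\notin\mathfrak p$ in all of them, and let $\mathfrak q$ be maximal among the primes containing $\mathfrak p$ but not $a$. Then $\mathfrak q\notin\pi(Z)$, and in particular $\mathfrak q\ne\mathfrak m$. Every nonzero prime of $R/\mathfrak q$ contains $a$, so $\dim\mathfrak q=1$. ∎

Put $Z_i=Z(H^i_{\mathfrak m}(M))$. For a prime $P$ of $\widehat R$ over $\mathfrak p$, put $F_P=\widehat R_P/\mathfrak p\widehat R_P$. The next lemma is due in substance to Brodmann and Sharp [BS].

**Lemma 2.3.** *Let $P$ lie over $\mathfrak p$.*

*(a) $P\in Z_i$ if and only if $H^{i-\dim P}(\widehat M_P)\ne0$.*

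*(b) If $P\in\Sigma(\mathfrak p)$, then $P\in Z_i$ if and only if $H^{i-\dim P}(M_{\mathfrak p})\ne0$.*

*(c) If $P\in Z_i$ and $F_P$ is Cohen–Macaulay of dimension $r$, then $H^{i-r-\dim P}(M_{\mathfrak p})\ne0$.*

*Proof.* (a) Write $\widehat R$ as a quotient of a complete regular local ring $S$ of dimension $n$. By local duality, $Z_i$ is the support of $\operatorname{Ext}^{n-i}_S(\widehat M,S)$. Localize at the preimage of $P$, which has height $n-\dim P$, and apply local duality again.

(b) The map $R_{\mathfrak p}\to\widehat R_P$ is faithfully flat with zero-dimensional closed fibre. Apply flat base change and (a).

(c) Lift a system of parameters of $F_P$ to $y_1,\dots,y_r\in\widehat R_P$. For every $t\geq1$, the sequence $y_1^t,\dots,y_r^t$ is regular on $\widehat R_P$, and the quotient is flat over $R_{\mathfrak p}$ [Mat, Corollary to Theorem 22.5]. So the Čech complex on $y_1,\dots,y_r$ is a bounded complex of flat $R_{\mathfrak p}$-modules whose only cohomology is a flat module $G$ in degree $r$. Tensoring it with a Čech complex computing $H^\bullet(M_{\mathfrak p})$ gives
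$$H^{a+r}(\widehat M_P)\cong H^a(M_{\mathfrak p})\otimes_{R_{\mathfrak p}}G.$$
Now use (a). ∎

## 3. Moving prime ideals

For $Y=\emptyset$, the next lemma is a classical fact about saturated chains; see [Mc]. Here we must also avoid $\pi(Y)$, which can be dense in $\operatorname{Spec}R$.

**Lemma 3.1 (moving lemma).** *Let $R$ be a domain and $Y\subseteq\operatorname{Spec}\widehat R$ a closed set. If one prime $\mathfrak q$ with $\operatorname{ht}\mathfrak q=\dim\mathfrak q=1$ lies outside $\pi(Y)$, then infinitely many such primes do.*

*Proof.* **Step 1: a reduction.** Enlarge $Y$ by adding $\widehat{\mathfrak m}$ and all irreducible components of $\operatorname{Spec}\widehat R$ that miss $\Sigma(\mathfrak q)$. We still have $\mathfrak q\notin\pi(Y)$. The members of $\Sigma(\mathfrak q)$ have height one and dimension one, so every component not contained in $Y$ has dimension two.

Let $0\ne\mathfrak q'\notin\pi(Y)$. Each $Q'\in\Sigma(\mathfrak q')$ is neither minimal nor maximal, and lies only on two-dimensional components. Hence $\operatorname{ht}Q'=\dim Q'=1$, and so $\operatorname{ht}\mathfrak q'=\dim\mathfrak q'=1$. It therefore suffices to find infinitely many primes outside $\pi(Y)$.

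**Step 2: perturbing a primary ideal.** Choose $0\ne b\in\mathfrak q$ and put $I=bR_{\mathfrak q}\cap R$, a $\mathfrak q$-primary ideal. Choose $c\notin\mathfrak q$ with $cI\subseteq bR$, and put $f=c/b\in\operatorname{Frac}R$. Then $fI\subseteq R$.

Write $Y=V(\mathfrak b)$. Since $\dim\mathfrak q=1$ and $\mathfrak q\notin\pi(Y)$, we have $\widehat{\mathfrak m}^N\subseteq I\widehat R+\mathfrak b$ for some $N\geq1$. Fix $y\in\mathfrak m\setminus\mathfrak q$. For $n>N$, define an ideal of $R$ by
$$J_n=(1-y^nf)I=\{t-y^n(ft):t\in I\}.$$
Then
$$J_n+y^nR=I+y^nR,$$
and this ideal is $\mathfrak m$-primary. In particular $J_n\subseteq\mathfrak m$, and
$$\widehat{\mathfrak m}^N\subseteq J_n\widehat R+\mathfrak b+\widehat{\mathfrak m}^{N+1}.$$
Nakayama's lemma gives $\widehat{\mathfrak m}^N\subseteq J_n\widehat R+\mathfrak b$. Thus a nonmaximal prime of $R$ containing $J_n$ lies outside $\pi(Y)$ and does not contain $y$.

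**Step 3: $J_n$ is not $\mathfrak m$-primary.** Choose $Q\in\Sigma(\mathfrak q)$ and a minimal prime $P\subset Q$ of $\widehat R$. Let $W$ be the normalization of $\widehat R/P$. It is a two-dimensional normal local domain, finite over $\widehat R/P$. It contains $R$, because $P\cap R=0$. The ideal $\mathfrak mW$ is primary to the maximal ideal of $W$. The ideal $IW$ is not, because it is contained in a prime over $Q/P$.

Suppose $J_n$ is $\mathfrak m$-primary. Then $1-y^nf\neq0$. Put $h=(1-y^nf)^{-1}$, so that
$$hJ_nW=IW\subseteq W.$$
No height-one prime of $W$ contains $J_nW$, so $h\in W$ by normality. Since $IW\neq J_nW$, the element $h$ is not a unit. Hence $h-1=hy^nf$ is a unit, and
$$IW=(h-1)IW=hy^n(fI)W\subseteq yW.$$
Therefore $yW=(I+yR)W$ is primary to the maximal ideal of the two-dimensional ring $W$. This contradicts the principal ideal theorem.

**Step 4: the primes obtained are distinct.** For each $n>N$, choose a nonmaximal prime $\mathfrak q_n\supseteq J_n$. By Step 2, $\mathfrak q_n\notin\pi(Y)$ and $y\notin\mathfrak q_n$.

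Suppose $\mathfrak q_n=\mathfrak q_k$ with $n<k$. For $t\in I$, both $t-y^nft$ and $t-y^kft$ lie in $\mathfrak q_n$. Hence $y^n(1-y^{k-n})(ft)\in\mathfrak q_n$. This gives $ft\in\mathfrak q_n$, and then $t\in\mathfrak q_n$. Thus $I\subseteq\mathfrak q_n$, which forces $\mathfrak q_n=\mathfrak q$. Taking $t=b$ now gives $c\in\mathfrak q$, a contradiction. ∎

For closed $Z\subseteq\operatorname{Spec}\widehat R$, let $Z^\circ$ be the union of the irreducible components of $\operatorname{Spec}\widehat R$ that are contained in $Z$.

**Proposition 3.2.** *Let $R$ be a domain. If some one-dimensional prime $\mathfrak q$ lies outside $\pi(Z^\circ)$, then some one-dimensional prime lies outside $\pi(Z)$.*

*Proof.* We use induction on $\operatorname{ht}\mathfrak q$, for all local domains at once. If $\mathfrak q=0$, all primes over $\mathfrak q$ are minimal, so $\mathfrak q\notin\pi(Z)$.

Suppose $\operatorname{ht}\mathfrak q=1$. Let $P\in Z$ be contained in some $Q\in\Sigma(\mathfrak q)$. Since $Q\notin Z^\circ$, the prime $P$ is not minimal in $\widehat R$. As $\operatorname{ht}Q=1$, we get $P=Q$. Let $Y$ be the union of those irreducible components $V(P)$ of $Z$ for which $P\notin\Sigma(\mathfrak q)$. Then
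$$\mathfrak q\notin\pi(Y)\quad\text{and}\quad\pi(Z)\subseteq\pi(Y)\cup\{\mathfrak q,\mathfrak m\}.$$
Lemma 3.1 finishes this case.

Suppose $\operatorname{ht}\mathfrak q\ge2$. Choose a height-one prime $\mathfrak p_1\subset\mathfrak q$ that is not the contraction of a minimal element of $Z$. Each $P_1\in\Sigma(\mathfrak p_1)\cap Z$ has height one and is not minimal in $Z$. So it contains a minimal prime of $\widehat R$ belonging to $Z$, and $V(P_1)\subseteq Z^\circ$. In particular $\mathfrak q\notin\pi(V(P_1))$.

The hypothesis therefore holds for the domain $R/\mathfrak p_1$, the closed set $Z\cap V(\mathfrak p_1\widehat R)$, and the prime $\mathfrak q/\mathfrak p_1$, which has smaller height. By induction, some one-dimensional prime $\mathfrak q'\supseteq\mathfrak p_1$ lies outside
$$\pi(Z\cap V(\mathfrak p_1\widehat R))=\pi(Z)\cap V(\mathfrak p_1).$$
Then $\mathfrak q'\notin\pi(Z)$. ∎

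From now on $R$ is again arbitrary.

**Proposition 3.3.** *Let $Z\subseteq\operatorname{Spec}\widehat R$ be closed and let $\mathfrak p\ne\mathfrak m$ be prime. The following are equivalent.*

*(a) $V(\mathfrak p)\subseteq\pi(Z)$.*

*(b) The union of the sets $V(P)$ with $P\in\Sigma(\mathfrak p)\cap Z$ maps onto $V(\mathfrak p)$.*

*(c) For some $a\in R\setminus\mathfrak p$, the set $\pi(Z)$ contains every one-dimensional prime of $V(\mathfrak p)\setminus V(a)$.*

*Proof.* Clearly (b) ⇒ (a) ⇒ (c). For (c) ⇒ (b), pass to $R/\mathfrak p$ and assume $\mathfrak p=0$.

If (b) fails, some one-dimensional prime lies outside $\pi(Z^\circ)$. This follows from Lemma 2.2 if $Z^\circ\neq\emptyset$, and is trivial otherwise. Since $a$ is a nonzerodivisor on $\widehat R$, the set $Z'=Z\cup V(a\widehat R)$ satisfies $(Z')^\circ=Z^\circ$. Proposition 3.2 gives a one-dimensional prime outside $\pi(Z')=\pi(Z)\cup V(a)$, contradicting (c). ∎

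**Proposition 3.4.** *Let $Z\subseteq\operatorname{Spec}\widehat R$ be closed and let $\mathfrak p$ be a prime of $R$.*

*(a) If $V(\mathfrak p)\subseteq\pi(Z)$, then for each $\ell\in L(\mathfrak p)$ the set $Z$ contains some $P\in\Sigma(\mathfrak p)$ with $\dim P=\ell$.*

*(b) If $Z$ contains every $P\in\Sigma(\mathfrak p)$ with $\dim P\in L(\mathfrak p)$, then $V(\mathfrak p)\subseteq\pi(Z)$.*

The case $Z=\operatorname{Spec}\widehat R$ of (a) is known; see, for example, [ABKLS].

*Proof.* (a) We use induction on $\ell$. If $\ell\le1$, then $\dim\mathfrak p=\ell$, and any member of $Z$ over $\mathfrak p$ will do.

Let $\ell\ge2$, and take a saturated chain $\mathfrak p\subset\mathfrak p_1\subset\mathfrak p_2\subset\dots\subset\mathfrak p_\ell=\mathfrak m$. Apply Lemma 3.1 to the local domain $(R/\mathfrak p)_{\mathfrak p_2}$ with $Y=\emptyset$. It gives infinitely many primes $\mathfrak q$ such that $\mathfrak p\subset\mathfrak q\subset\mathfrak p_2$ is saturated.

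For each such $\mathfrak q$, we have $\ell-1\in L(\mathfrak q)$ and $V(\mathfrak q)\subseteq\pi(Z)$. By induction there is $Q_{\mathfrak q}\in\Sigma(\mathfrak q)\cap Z$ of dimension $\ell-1$. These primes are distinct, and $\operatorname{ht}(Q_{\mathfrak q}/\mathfrak p\widehat R)=1$.

Since $\Sigma(\mathfrak p)$ is finite, some $P\in\Sigma(\mathfrak p)$ is contained in infinitely many $Q_{\mathfrak q}$. For these, $\operatorname{ht}(Q_{\mathfrak q}/P)=1$, so $\dim P=\ell$. Infinitely many height-one primes of $\widehat R/P$ have zero intersection. As $Z$ is closed, it follows that $P\in Z$.

(b) Let $\mathfrak q\supseteq\mathfrak p$. Choose $Q\in\Sigma(\mathfrak q)$ with $\dim Q=\dim\mathfrak q$. Then choose $P\in\Sigma(\mathfrak p)$ with $P\subseteq Q$ and $\operatorname{ht}(Q/P)=\operatorname{ht}(\mathfrak q/\mathfrak p)$. We have
$$\dim P=\operatorname{ht}(\mathfrak q/\mathfrak p)+\dim\mathfrak q\in L(\mathfrak p).$$
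Hence $P\in Z$, so $Q\in Z$ and $\mathfrak q\in\pi(Z)$. ∎

## 4. Proofs of Theorems A and B

### Proof of Theorem A

By Lemma 2.1, condition (1) says that $V(\mathfrak p)\subseteq\pi(Z_i)$.

Assume (1) and let $\ell\in L(\mathfrak p)$. Proposition 3.4(a) gives $P\in\Sigma(\mathfrak p)\cap Z_i$ of dimension $\ell$. By Lemma 2.3(b), $H^{i-\ell}(M_{\mathfrak p})\ne0$.

Assume (2). By Lemma 2.3(b), every $P\in\Sigma(\mathfrak p)$ with $\dim P\in L(\mathfrak p)$ lies in $Z_i$. Proposition 3.4(b) gives (1).

The last assertion follows by applying this equivalence to the minimal primes of $\mathfrak a_i$. ∎

We record a consequence, first proved in [NA1]:
$$\text{if }H^i_{\mathfrak m}(M)\text{ satisfies }(*)\text{ and }\mathfrak p\supseteq\mathfrak a_i,\text{ then }H^{i-\dim\mathfrak p}(M_{\mathfrak p})\neq0.\tag{4.1}$$

### Proof of Theorem B

Put $Z=Z(A)$ and $\mathfrak a=\operatorname{Ann}_RA$. By Lemma 2.1, condition (1) says that $\pi(Z)=V(\mathfrak a)$. If $V(\mathfrak a)=\{\mathfrak m\}$, then $A$ has finite length and all five conditions hold. Assume from now on that $V(\mathfrak a)\ne\{\mathfrak m\}$.

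**(1) ⇔ (2) ⇔ (3).** Apply Proposition 3.3 to each minimal prime $\mathfrak p$ of $\mathfrak a$. For (3), note that a dense open subset of $V(\mathfrak a)$ contains $\mathfrak p$. It therefore contains $V(\mathfrak p)\setminus V(a)$ for some $a\notin\mathfrak p$.

**(1) ⇒ (4).** For an ideal $I\subseteq\mathfrak m$, Lemma 2.1 shows that $0:_AI$ has finite length if and only if $\pi(Z)\cap V(I)=\{\mathfrak m\}$. Under (1), this means that $I+\mathfrak a$ is $\mathfrak m$-primary.

**(4) ⇒ (1).** If (1) fails, Lemma 2.2 gives a one-dimensional prime $\mathfrak q\supseteq\mathfrak a$ outside $\pi(Z)$. No nonmaximal member of $Z$ contains $\mathfrak q$. By prime avoidance in $R$, we can choose a system of parameters of $\widehat R/\operatorname{Ann}_{\widehat R}A$ inside $\mathfrak q$. It is a system of parameters of $A$, but not of $R/\mathfrak a$.

**(5) ⇒ (1).** The minimal primes of $\mathfrak a\widehat R$ are the members of the sets $\Sigma(\mathfrak p)$, with $\mathfrak p$ minimal over $\mathfrak a$. Fix such a $\mathfrak p$. Both $\mathfrak p$ and $\mathfrak m$ lie in $\pi(Z)$. If $\mathfrak p\subsetneq\mathfrak q\subsetneq\mathfrak m$, choose $Q$ over $\mathfrak q$ and $P\in\Sigma(\mathfrak p)$ contained in $Q$. Then $\dim P\ge2$, so $P\in Z$. Hence $\mathfrak q\in\pi(Z)$.

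**(2) ⇒ (5), for $R$ quasi-excellent.** Let $\mathfrak p$ be minimal over $\mathfrak a$, put $D=R/\mathfrak p$, and let $P$ be a minimal prime of $\widehat D$ with $\dim P\ge2$. We will find a prime $\mathfrak q$ of $D$ such that no prime of $\widehat D$ over $\mathfrak q$ contains a minimal prime other than $P$. Condition (2) then forces $P\in Z$.

Since $D$ is quasi-excellent, its normalization $D'$ is finite over $D$. Moreover, the completions $T_1,\dots,T_r$ of $D'$ at its maximal ideals $\mathfrak n_1,\dots,\mathfrak n_r$ are normal domains. Choose $0\ne e\in D$ with $eD'\subseteq D$. The finite extension
$$\widehat D\subseteq T:=D'\otimes_D\widehat D=T_1\times\dots\times T_r$$
becomes an equality after inverting $e$, which is a nonzerodivisor on both rings. So the minimal primes of $\widehat D$ are the kernels $P_j$ of the maps $\widehat D\to T_j$, and $\dim P_j=\operatorname{ht}\mathfrak n_j$. Say $P=P_1$.

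Since $\operatorname{ht}\mathfrak n_1\ge2$, we can choose $0\neq x\in\mathfrak n_1$ outside $\mathfrak n_2,\dots,\mathfrak n_r$ and outside all minimal primes of $eD'$. Let $\mathfrak q'$ be a minimal prime of $xD'$. It has height one and contains $x$, so $e\notin\mathfrak q'$. Put $\mathfrak q=\mathfrak q'\cap D$.

Let $Q$ be a prime of $\widehat D$ over $\mathfrak q$. Since $e\notin Q$, it corresponds to a unique prime $Q'$ of $T$, and $Q'$ lies over $\mathfrak q'$. Now $x\in Q'$, while $x$ is a unit in $T_j$ for $j\ne1$. Hence $\widehat D_Q$ is a localization of $T_1$, and $P_1$ is the only minimal prime contained in $Q$. ∎

## 5. Proof of Theorem C

For a prime $P$ of $\widehat R$ over $\mathfrak p$, we have
$$\operatorname{depth}F_P+\dim P\ \le\ \dim F_P+\dim P\ \le\ \dim\mathfrak p.\tag{5.1}$$
Call $P$ *defective* if $\operatorname{depth}F_P+\dim P<\dim\mathfrak p$.

**Lemma 5.1.** *For an ideal $\mathfrak c$ of $R$, the ring $R/\mathfrak c$ is a quotient of a Cohen–Macaulay local ring if and only if no defective prime contains $\mathfrak c$.*

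*Proof.* Fix $\mathfrak p\supseteq\mathfrak c$. The first inequality in (5.1) is an equality for all $P$ over $\mathfrak p$ exactly when the formal fibre at $\mathfrak p$ is Cohen–Macaulay. The second is an equality for all such $P$ exactly when $\widehat R/\mathfrak p\widehat R$ is equidimensional. For one direction take $P\in\Sigma(\mathfrak p)$; for the other use catenarity of $\widehat R$.

By Ratliff's theorem [Mat, Theorem 31.7], $R/\mathfrak c$ is universally catenary if and only if $\widehat R/\mathfrak p\widehat R$ is equidimensional for all $\mathfrak p\supseteq\mathfrak c$. By Kawasaki's theorem [K, Corollary 1.2], a Noetherian local ring is a quotient of a Cohen–Macaulay local ring if and only if it is universally catenary with Cohen–Macaulay formal fibres. The lemma follows. ∎

For $\mathfrak p\in\operatorname{Supp}M$, put $\delta(\mathfrak p)=\operatorname{depth}M_{\mathfrak p}+\dim\mathfrak p$. Note that $\delta(\mathfrak p)\le d$.

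**Lemma 5.2.** *If a defective prime $P$ lies over $\mathfrak p\in\operatorname{Supp}M$, then $H^k_{\mathfrak m}(M)$ fails $(*)$ for some $k<\delta(\mathfrak p)$.*

*Proof.* Put $k=\operatorname{depth}\widehat M_P+\dim P$. The depth formula for flat local maps gives
$$k=\operatorname{depth}M_{\mathfrak p}+\operatorname{depth}F_P+\dim P<\delta(\mathfrak p).$$
By Lemma 2.3(a), $P\in Z_k$, so $\mathfrak p\supseteq\mathfrak a_k$. But $H^{k-\dim\mathfrak p}(M_{\mathfrak p})=0$, because $k-\dim\mathfrak p<\operatorname{depth}M_{\mathfrak p}$. Apply (4.1). ∎

*Proof of Theorem C.* Suppose $(*)$ holds in all degrees at most $n$. Let $P$ contain $\mathfrak a_0\cdots\mathfrak a_n$, and put $\mathfrak p=P\cap R$. Then $\mathfrak p\supseteq\mathfrak a_j$ for some $j\le n$. By (4.1), $\mathfrak p\in\operatorname{Supp}M$ and $\delta(\mathfrak p)\le j\le n$. By Lemma 5.2, $P$ is not defective. Lemma 5.1 now shows that $R/\mathfrak a_0\cdots\mathfrak a_n$ is a quotient of a Cohen–Macaulay local ring.

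Conversely, suppose it is such a quotient. Let $j\le n$ and let $\mathfrak p$ be minimal over $\mathfrak a_j$. By Lemma 2.1, some $P\in Z_j$ lies over $\mathfrak p$. By Lemma 5.1, $F_P$ is Cohen–Macaulay of dimension $\dim\mathfrak p-\dim P$. Lemma 2.3(c) gives $H^{j-\dim\mathfrak p}(M_{\mathfrak p})\ne0$. Since $R/\mathfrak p$ is catenary, $L(\mathfrak p)=\{\dim\mathfrak p\}$. By Theorem A, $H^j_{\mathfrak m}(M)$ satisfies $(*)$.

For the last assertion, suppose $(*)$ holds in all degrees below $d$. By Lemma 5.2, no defective prime contains $\operatorname{Ann}M$, and Lemma 5.1 applies. Conversely, if no defective prime contains $\operatorname{Ann}M$, then none contains any $\mathfrak a_j$. The first part of the theorem then gives $(*)$ in all degrees. ∎

## 6. Sharpness and the proof of Theorem D

Property $(*)$ forces $R/\mathfrak a_i$ to be catenary when $i=d$, and to be a quotient of a Cohen–Macaulay ring when $i=\operatorname{depth}M$. Without a restriction on the degree, $R/\mathfrak a_i$ can be any Noetherian local domain.

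**Example 6.1.** Let $(B,\mathfrak n)$ be any Noetherian local domain, of dimension $s$. Let $E\subseteq\{0,\dots,s\}$ contain $s$. Put
$$R=B[[x_1,\dots,x_{s+1}]],\qquad\mathfrak p=(x_1,\dots,x_{s+1}).$$
Let $\Omega^a$ be the $a$-th syzygy in the Koszul resolution of $\Omega^0=R/\mathfrak p=B$, and put $M=\bigoplus_{j\in E}\Omega^{s-j}$.

Since $\operatorname{depth}R>s$, dimension shifting gives
$$H^s_{\mathfrak m}(M)\cong\bigoplus_{j\in E}H^j_{\mathfrak n}(B).$$
The $B$-module $H^s_{\mathfrak n}(B)$ is faithful, so $\mathfrak a_s=\mathfrak p$ and $R/\mathfrak a_s=B$.

The ring $R_{\mathfrak p}$ is regular of dimension $s+1$, and $\Omega^0_{\mathfrak p}$ is its residue field. The same dimension shifting shows, for $0\le\ell\le s$, that $H^{s-\ell}(M_{\mathfrak p})\ne0$ exactly when $\ell\in E$. By Theorem A,
$$H^s_{\mathfrak m}(M)\text{ satisfies }(*)\iff L(\mathfrak p)\subseteq E.$$
Thus $(*)$ holds for $E=\{0,\dots,s\}$, even when $B$ is not catenary. Removing any one chain length $\ell<s$ from $E$ destroys it.

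### Proof of Theorem D

**Necessity.** Suppose $d\in F(M)$. By Theorem A, there are a $d$-dimensional prime $\mathfrak p\in\operatorname{Supp}M$ and $\ell\in L(\mathfrak p)$ with $\ell<d$. We have $\ell\ge2$, since $\ell\le1$ would imply $\dim\mathfrak p=\ell$.

Proposition 3.4(a), with $Z=\operatorname{Spec}\widehat R$, gives $P\in\Sigma(\mathfrak p)$ of dimension $\ell$. As $H^0(M_{\mathfrak p})\ne0$, Lemma 2.3(b) gives $P\in Z_\ell$, so $\mathfrak p\supseteq\mathfrak a_\ell$. Since $H^{\ell-d}(M_{\mathfrak p})=0$, (4.1) shows that $\ell\in F(M)$.

**Sufficiency.** We use two existence theorems. Let $T$ be a complete Noetherian local ring of positive depth containing $\mathbb C$.

- $T$ is the completion of a Noetherian local domain (Lech [L]).
- If $T$ has a minimal prime $P$ with $1<\dim T/P<\dim T$, then $T$ is the completion of a noncatenary Noetherian local domain [ABKLS].

If $d\notin F$, put $S=\mathbb C[[x_1,\dots,x_d]]$. If $d\in F$, choose $\ell\in F$ with $2\le\ell<d$, and put
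$$S=\mathbb C[[x_0,\dots,x_d]]/(x_0x_\ell,\dots,x_0x_d).$$
In the second case, $x_0S\cong\mathbb C[[x_0,\dots,x_{\ell-1}]]$ and $S/x_0S=\mathbb C[[x_1,\dots,x_d]]$. So $S$ has components of dimensions $\ell$ and $d$, and has nonzero local cohomology only in these two degrees.

In both cases, regard $S_j=\mathbb C[[x_1,\dots,x_j]]$ as a quotient of $S$, and form the trivial extension
$$T=S\ltimes\bigoplus_{j\in F\setminus\{d\}}S_j .$$
This is a complete local ring of dimension $d$. Its local cohomology is nonzero exactly in the degrees belonging to $F\cup\{d\}$, so it has positive depth. Choose a Noetherian local domain $R$ with $\widehat R\cong T$, and choose it noncatenary if $d\in F$. Then $F(R)\subseteq F\cup\{d\}$.

Let $j\in F\setminus\{d\}$. The ideal $S_j$ of $T$ gives an associated prime $P$ of dimension $j$. By Lemma 2.3(a), $P\in Z(H^j_{\mathfrak m}(R))$. By flatness, $P\cap R=0$. Hence $\operatorname{Ann}_RH^j_{\mathfrak m}(R)=0$, and (4.1) applied to the zero ideal gives $j\in F(R)$.

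It remains to treat degree $d$. If $d\in F$, then $R$ is noncatenary, so $d\in F(R)$ by Theorem A. If $d\notin F$, then $\operatorname{Spec}T$ is irreducible. Proposition 3.4(a) gives $L(0)=\{d\}$, so $d\notin F(R)$ by Theorem A. In both cases $F(R)=F$. ∎

## References

[ABKLS] C. I. Avery, C. Booms, T. M. Kostolansky, S. Loepp, A. Semendinger, *Characterization of completions of noncatenary local domains and noncatenary local UFDs*, J. Algebra 524 (2019), 1–18.

[BS] M. Brodmann, R. Y. Sharp, *On the dimension and multiplicity of local cohomology modules*, Nagoya Math. J. 167 (2002), 217–233.

[C] T. D. M. Chau, *Cohen–Macaulayness of formal fibers and dimension of local cohomology modules*, arXiv:2605.08579.

[CDN] N. T. Cuong, N. T. Dung, L. T. Nhan, *Top local cohomology and the catenaricity of the unmixed support of a finitely generated module*, Comm. Algebra 35 (2007); arXiv:math/0701675.

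[HN] N. T. A. Hang, L. T. Nhan, *Annihilator of local cohomology modules under localization and completion*, arXiv:2412.06280.

[K] T. Kawasaki, *On arithmetic Macaulayfication of Noetherian rings*, Trans. Amer. Math. Soc. 354 (2002), 123–149.

[L] C. Lech, *A method for constructing bad Noetherian local rings*, in: Lecture Notes in Math. 1183, Springer, 1986, 241–247.

[Mat] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

[Mc] S. McAdam, *Saturated chains in Noetherian rings*, Indiana Univ. Math. J. 23 (1974), 719–728.

[NA1] L. T. Nhan, T. N. An, *On the unmixedness and universal catenaricity of local rings and local cohomology modules*, J. Algebra 321 (2009), 303–311.

[NA2] L. T. Nhan, T. N. An, *On the catenaricity of Noetherian local rings and quasi unmixed Artinian modules*, Comm. Algebra 38 (2010), 3728–3736.

[NC1] L. T. Nhan, T. D. M. Chau, *On the top local cohomology modules*, J. Algebra 349 (2012), 342–352.

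[NC2] L. T. Nhan, T. D. M. Chau, *Noetherian dimension and co-localization of Artinian modules over local rings*, Algebra Colloq. 21 (2014), 663–670.

[NQ] L. T. Nhan, P. H. Quy, *Attached primes of local cohomology modules under localization and completion*, J. Algebra 420 (2014); arXiv:1404.0111.

[Z] H. Zöschinger, *Über die Bedingung Going up für $R\subset\widehat R$*, Arch. Math. 95 (2010), 225–231.
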